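\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\DontPrintSemicolon
\SetKwFor{RepTimes}{repeat}{times}{end}

\title{A simpler FPRAS for \#NFA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \#NFA problem is to count the words of length $n$ accepted by a
non-deterministic finite automaton with $m$ states. Meel, Chakraborty and Mathur
proved that it has a fully polynomial time randomized approximation scheme
(FPRAS) running in time $\Ot((m^2n^{10}+m^3n^6)\,\eps^{-4}\log^2(1/\delta))$.
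Their analysis, like that of the faster scheme of Meel and de Colnet, has to
show that an estimate computed for each state and each length is accurate,
although these estimates come from dependent samples.

We give a short proof of the theorem in which no intermediate estimate has to be
accurate. Our algorithm keeps one weighted list of prefixes. At each length it
assigns every prefix to the lightest state that the prefix reaches, and draws
$k=O(n/\eps^2)$ prefixes per state. Whatever the list contains, this step is
unbiased and has relative variance at most $1/k$. Chebyshev's inequality and a
median then finish the proof. The running time is
$\Ot((m^2n^3+m^3n^2)\,\eps^{-2}\log(1/\delta))$ in the worst case, including the
cost of long arithmetic, and the factor $m^3$ can be replaced by the cost of a
Boolean matrix product.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is a basic counting question about regular languages.

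\begin{description}
\item[\quad\#NFA:] The input is an NFA $\A$ with $m$ states over
$\Sigma=\{0,1\}$ and a length $n$ written in unary. The task is to find the size
of the set $\Lang(\A_n)$ of accepted words of length $n$.
\end{description}

\paragraph{Applications.}
Several database problems reduce to \#NFA. Among them are counting the answers to
regular path queries~\cite{ACJR21}, and evaluating certain path queries on
probabilistic databases~\cite{vBM23} and probabilistic graphs~\cite{AvBM24}.
Uses in testing and in quantitative information flow are listed
in~\cite{MCM24}.

\paragraph{Earlier schemes.}
Exact counting is \#P-hard~\cite{AJ93}, and for more than twenty years the best
approximation schemes took quasi-polynomial time~\cite{KSM95}. Arenas,
Croquevielle, Jayaram and Riveros~\cite{ACJR21} found the first FPRAS. The main
theorem of Meel, Chakraborty and Mathur~\cite[Theorem~3]{MCM24} gives an estimate
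that is within a factor $1+\eps$ of $|\Lang(\A_n)|$ with probability at least
$1-\delta$, in time
\begin{equation}\label{eq:mcm}
\Ot\big((m^2n^{10}+m^3n^6)\,\eps^{-4}\log^2(1/\delta)\big).
\end{equation}
Meel and de Colnet~\cite{MdC25} lowered the time to
$O(m^3n^2\log(mn)\,\eps^{-2}\log(1/\delta))$. Meel, Mathur and de
Colnet~\cite{MMdC26} recently extended that approach to symbolic automata, and
report this bound as the best known for \#NFA.

Our aim is a simpler proof. We obtain the guarantee of~\cite{MCM24} from a
different algorithm, whose worst-case running time
\[
\Ot\big((m^2n^{3}+m^3n^2)\,\eps^{-2}\log(1/\delta)\big)
\]
is bounded by~\eqref{eq:mcm} term by term. It draws $O(n/\eps^2)$ samples for
each state and length, where~\cite{MCM24} draws $\Ot(n^4/\eps^2)$. The proof uses
only elementary probability. With fast matrix multiplication, the dependence on
$m$ also becomes subcubic.

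\subsection{Overview of our FPRAS}

The schemes of~\cite{ACJR21,MCM24,MdC25} share a template. For each state $q$ and
length $\ell$, they compute a set of samples from the words of length $\ell$ that
reach $q$, and an estimate of the number of such words. Good samples need good
estimates, and good estimates need good samples. Most of the analysis goes into
controlling this interaction.

\begin{description}
\item[(MCM).] In~\cite{MCM24}, each sample is generated backwards, with a
union-of-sets estimator called at every letter and a rejection step at the end.
The proof maintains that all estimates are accurate and that all sample sets are
close to uniform in total variation distance. A coupling across the levels joins
these two invariants.

\item[(MdC).] In~\cite{MdC25}, samples are extended forwards and reused. Each
word is given a canonical run, and the correlation of two words is bounded
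through the state at which their runs diverge. A median of means makes the
estimate at every state accurate. A coupling with an auxiliary process handles
the randomness of the sampling rates, and a cutoff handles the random number of
samples. The extension~\cite{MMdC26} also uses canonical runs, estimates at every
state and joint moments of words.
\end{description}

Like~\cite{MdC25}, we extend samples forwards. We keep a single list $S_\ell$ of
weighted words of length $\ell$, and the analysis follows a single number,
\[
X_\ell=\sum_{(w,a)\in S_\ell} a\cdot
\big|\{u\in\Sigma^{n-\ell}: wu\text{ is accepted}\}\big|.
\]
Here $X_0$ is the true count and $X_n$ is our estimate. The values in between are
never computed.

Appending a letter in both ways doubles the list, so at each level we first
shrink it. Let $N(q)$ be the total weight of the listed words that reach $q$.
Each word goes into the bucket of the \emph{lightest} state that it reaches,
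meaning the one with least $N(q)$. Each bucket is then replaced by $k$ random
draws from it. This gives the only invariant we need.

\begin{description}
\item[(Inv).] For every possible list $S_\ell$, conditioned on that list,
$X_{\ell+1}$ has mean $X_\ell$ and standard deviation at most $X_\ell/\sqrt{k}$.
\end{description}

To see the reason, fix a suffix $u$ and call a prefix $w$ useful if $wu$ is
accepted. A useful prefix reaches some state that is reached by useful prefixes
only. Its bucket weighs no more than that state, and hence no more than all the
useful prefixes together. So no single draw carries more than a $1/k$ fraction
of the useful weight. This comparison takes place entirely inside the current
list. It holds even if $N(q)$ is far from the true number of words that reach
$q$, so there is no good event to condition on and no union bound over states.

\paragraph{Origins of the ideas.}
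That the useful prefixes form a union of state languages is the self-reducible
union property of~\cite{ACJR21,MCM24}. The reuse of samples for \#NFA, with a
second moment analysis based on exchanging prefixes that reach the same state, is
due to Meel and de Colnet~\cite{MdC25}. Sampling an element at a rate set by the
lightest set containing it is the idea behind the sketch for coverage functions
of Badanidiyuru et al.~\cite{BDFKNR12}, a form of sensitivity
sampling~\cite{LS10}. Our bucket rule is a stratified version of it. Stratified
sampling of a tree, level by level, goes back to Chen's refinement~\cite{Chen92}
of Knuth's estimator~\cite{Knuth75}, and martingales such as $X_\ell$ are standard
for particle methods~\cite{DM04}. Bhattacharyya, Cormode, Fu and
Meel~\cite{BCFM26} also build a small weighted domain one coordinate at a time.
They use Lewis weights, in order to approximate total variation distance. Our
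contribution is the observation that the bucket rule yields (Inv) for every NFA,
and that (Inv) alone yields an FPRAS.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:fpras} gives the
algorithm and states its guarantees, and Section~\ref{sec:analysis} proves them.
Section~\ref{sec:conclusions} closes with two questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{NFA and words.}
An NFA $\A=(Q,I,\Delta,F)$ has a set $Q$ of $m$ states, an initial state $I$,
transitions $\Delta\subseteq Q\times\Sigma\times Q$ and accepting states
$F\subseteq Q$. We write $\lambda$ for the empty word. For a word $w$, let $R(w)$
be the set of states reached from $I$ along paths labeled $w$, and put
\[
\Lang(q)=\{w\in\Sigma^*: q\in R(w)\},\qquad
\Lang(\A)=\bigcup_{q\in F}\Lang(q),\qquad
\Lang(\A_n)=\Lang(\A)\cap\Sigma^n .
\]
We assume that $R(w)$ is never empty. To arrange this, add one non-accepting sink
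state, which every state (including the sink) can enter on either letter.

For a word $u$, let $T_u=\{w\in\Sigma^*: wu\in\Lang(\A)\}$, and let $P_u$ be the
set of states from which some path labeled $u$ leads to $F$. An accepting path
for $wu$ is a path labeled $w$ from $I$ to some state, followed by a path labeled
$u$ from that state to $F$. Hence
\begin{equation}\label{eq:union}
T_u=\bigcup_{q\in P_u}\Lang(q).
\end{equation}

\paragraph{Probability.}
We write $\sigma(Y)=\sqrt{\Var[Y]}$. By the triangle inequality in $L^2$, any
finitely many random variables, however dependent, satisfy
\begin{equation}\label{eq:triangle}
\sigma\Big(\sum_i Y_i\Big)\le\sum_i\sigma(Y_i).
\end{equation}
We also use Chebyshev's inequality and one case of Hoeffding's
inequality~\cite{Hoe63}: if $r$ independent events each have probability at most
$1/4$, then at least half of them occur with probability at most $e^{-r/8}$.

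\paragraph{Conventions.}
We take $n\ge1$, $0<\eps\le1$ and $0<\delta\le1/2$; larger $\eps$ or $\delta$ can
be lowered to these values. Time is measured on a random access machine with fair
coins, and arithmetic on long integers is charged per bit. In our bounds, $\Ot$
hides factors polylogarithmic in $mn/\eps$.

\subsection{Weighted Lists}

A \emph{weighted list} $S$ is a finite list of entries $(w,a)$, where $w$ is a
word and $a>0$ is its weight. A word may occur in several entries. For
$T\subseteq\Sigma^*$, we write $S(T)$ for the total weight of the entries whose
word lies in $T$. The total weight of the list is $\|S\|=S(\Sigma^*)$.

\section{A Simpler FPRAS}\label{sec:fpras}

The FPRAS (Algorithm~\ref{alg:main}) has one subroutine
(Algorithm~\ref{alg:resample}), which we describe first.

\subsection{Resampling Subroutine}

Algorithm~\ref{alg:resample} splits a weighted list into at most $m$ buckets. It
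replaces each bucket by $k$ draws with replacement, which share the weight of the
bucket equally. All draws are independent, and ties in Line~\ref{line:bucket} are
broken by a fixed order on $Q$.

\begin{algorithm}[ht]
\caption{$\mathsf{Resample}_k(S)$}\label{alg:resample}
\lForEach{$q\in Q$}{$N(q)\gets S(\Lang(q))$}
put each entry $(w,a)$ of $S$ in the bucket $B_p$, where $p\in R(w)$ minimizes
$N(p)$\label{line:bucket}\;
$S'\gets$ the empty list\;
\ForEach{non-empty bucket $B_p$}{
  \RepTimes{$k$}{
    draw an entry $(w,a)$ of $B_p$ with probability $a/\|B_p\|$\;
    append $(w,\|B_p\|/k)$ to $S'$\;
  }
}
\Return $S'$\;
\end{algorithm}

\begin{theorem}\label{thm:resample}
Let $S$ be any weighted list, let $k\ge1$ be an integer, and let
$S'=\mathsf{Resample}_k(S)$. Then $S'$ has at most $km$ entries, and
$\|S'\|=\|S\|$. For every set $T=\bigcup_{q\in P}\Lang(q)$ with $P\subseteq Q$,
\[
\E[S'(T)]=S(T)\qquad\text{and}\qquad
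\sigma\big(S'(T)\big)\le \frac{S(T)}{\sqrt k}.
\]
\end{theorem}

\subsection{Main Algorithm}

A \emph{trial} starts from the empty word, alternates $n$ times between
resampling and appending a letter, and reports the weight of the accepted words.
Algorithm~\ref{alg:main} returns the median of $r$ independent trials.

\begin{algorithm}[ht]
\caption{Estimating $|\Lang(\A_n)|$ with tolerance $\eps$ and confidence
parameter $\delta$}\label{alg:main}
$k\gets\lceil 64n/\eps^2\rceil$, \quad $r\gets 8\lceil\log_2(1/\delta)\rceil+1$\;
\For{$j=1,\dots,r$}{
  $S_0\gets[(\lambda,1)]$\;
  \For{$\ell=0,\dots,n-1$}{
    $S'_\ell\gets\mathsf{Resample}_k(S_\ell)$\;
    $S_{\ell+1}\gets[\,(wb,a) : (w,a)\in S'_\ell,\ b\in\Sigma\,]$
    \label{line:extend}\;
  }
  $\Est_j\gets S_n(\Lang(\A))$\;
}
\Return the median of $\Est_1,\dots,\Est_r$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
For every NFA $\A$ with $m$ states and every length $n$, the output $\Est$ of
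Algorithm~\ref{alg:main} satisfies
\[
\Pr\left[\frac{|\Lang(\A_n)|}{1+\eps}\le\Est\le(1+\eps)\,|\Lang(\A_n)|\right]
\ge1-\delta .
\]
Its worst-case running time is
$\Ot\big((m^2n^3+m^3n^2)\,\eps^{-2}\log(1/\delta)\big)$.
\end{theorem}

Since $\eps^{-2}$ times any fixed power of $\log(2/\eps)$ is $O(\eps^{-4})$, this
is within the bound~\eqref{eq:mcm}, whose tilde hides only powers of $\log(m+n)$.

\section{Technical Analysis}\label{sec:analysis}

\subsection{Correctness of Algorithm~\ref{alg:resample}}

\begin{proof}[Proof of Theorem~\ref{thm:resample}]
The buckets partition $S$, and each non-empty bucket is replaced by $k$ entries
of the same total weight. This gives the first two claims.

The key fact is that a bucket meeting $T$ weighs no more than $T$ does. Suppose
that $B_p$ contains a word $w\in T$, and choose $q\in P$ with $w\in\Lang(q)$.
Then
\begin{equation}\label{eq:key}
\|B_p\|\;\le\;N(p)\;\le\;N(q)\;\le\;S(T).
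\end{equation}
The first inequality holds because every word in $B_p$ reaches $p$. The second
holds because $q\in R(w)$ and $p$ minimizes $N$ on $R(w)$. The third holds
because $\Lang(q)\subseteq T$.

For each non-empty bucket $B_p$, let $H_p$ be the number of its $k$ draws that
lie in $T$. The $H_p$ are independent binomial variables with
$\Var[H_p]\le\E[H_p]=k\,B_p(T)/\|B_p\|$, and $S'(T)=\sum_p\|B_p\|H_p/k$. Hence
$\E[S'(T)]=\sum_pB_p(T)=S(T)$. Applying~\eqref{eq:key} to each term with
$B_p(T)>0$, we also get
\[
\Var[S'(T)]\le\frac1k\sum_p\|B_p\|\,B_p(T)
\le\frac{S(T)}{k}\sum_pB_p(T)=\frac{S(T)^2}{k}.\qedhere
\]
\end{proof}

\subsection{Correctness of Algorithm~\ref{alg:main}}

Write $Z=|\Lang(\A_n)|$. We first bound the moments of one trial.

\begin{lemma}\label{lem:trial}
For each $j$, we have $\E[\Est_j]=Z$ and $\E[\Est_j^2]\le(1+1/k)^nZ^2$.
\end{lemma}

\begin{proof}
For $0\le\ell\le n$, let
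\[
X_\ell=\sum_{u\in\Sigma^{n-\ell}}S_\ell(T_u).
\]
Then $X_0=Z$, because $\lambda\in T_u$ exactly when $u$ is accepted. Also
$X_n=\Est_j$, because $T_\lambda=\Lang(\A)$.

Let $\ell<n$. Since $wb\in T_v$ exactly when $w\in T_{bv}$,
Line~\ref{line:extend} gives $S_{\ell+1}(T_v)=\sum_{b\in\Sigma}S'_\ell(T_{bv})$.
Summing over $v\in\Sigma^{n-\ell-1}$, we obtain
\[
X_{\ell+1}=\sum_{u\in\Sigma^{n-\ell}}S'_\ell(T_u).
\]
Condition on $S_\ell$. By~\eqref{eq:union} and Theorem~\ref{thm:resample}, the
term $S'_\ell(T_u)$ has mean $S_\ell(T_u)$ and standard deviation at most
$S_\ell(T_u)/\sqrt k$. By linearity and~\eqref{eq:triangle}, the sum $X_{\ell+1}$
has mean $X_\ell$ and standard deviation at most $X_\ell/\sqrt k$. That is,
\[
\E[X_{\ell+1}\mid S_\ell]=X_\ell
\qquad\text{and}\qquad
\E[X_{\ell+1}^2\mid S_\ell]\le(1+1/k)\,X_\ell^2 .
\]
The lemma follows by taking expectations and iterating over $\ell$.
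\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}

\paragraph{Accuracy.}
If $Z=0$, no word in $S_n$ is accepted and every trial reports $0$. Suppose that
$Z>0$. By Lemma~\ref{lem:trial} and the bound $e^x-1\le2x$ on $[0,1]$,
\[
\Var[\Est_j]\le(e^{n/k}-1)\,Z^2\le\frac{2n}{k}\,Z^2\le\frac{\eps^2Z^2}{32}.
\]
Call trial $j$ \emph{bad} if $|\Est_j-Z|>\eps Z/2$. By Chebyshev's inequality
this has probability at most $1/8$. Implementing the draws with fair coins, as
described below, adds at most $1/8$. By Hoeffding's inequality, fewer than half
of the trials are bad with probability at least $1-e^{-r/8}\ge1-\delta$. In that
case the median is within $\eps Z/2$ of $Z$. This suffices, since
$1-\eps/2\ge1/(1+\eps)$ for $\eps\le1$.

\paragraph{Representation.}
The algorithm uses a word $w$ only through $R(w)$, so we store this $m$-bit
vector in place of $w$. By induction, the weights in $S_\ell$ are integer
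multiples of $k^{-\ell}$ and sum to $2^\ell$. We store their numerators, which
are at most $(2k)^n$ and so have $O(n\log k)$ bits. The numerator of a new weight
is the sum of the numerators in its bucket, so weights are only ever added and
compared. The output is a fraction with denominator $k^n$.

To draw from a bucket whose numerators sum to $M$, we pick a uniform integer in
$\{0,\dots,M-1\}$ and locate it among the partial sums by binary search. To pick
the integer, we toss $\lceil\log_2M\rceil$ coins and retry if the result is at
least $M$. An attempt fails with probability less than $1/2$. After
$\lceil\log_2(8nkm)\rceil$ failures we give up and use $0$. A trial makes at most
$nkm$ draws, so it differs from a trial with unlimited retries, and hence exact
draws, with probability at most $1/8$.

\paragraph{Running time.}
Every list has at most $2km$ entries. One level of a trial therefore has the
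following costs.
\begin{itemize}
\item The values $N(q)$, the buckets and their partial sums take $O(km^2)$
additions and comparisons, each in time $\Ot(n)$.
\item There are at most $km$ draws, each in time $\Ot(n)$.
\item There are at most $2km$ computations of $R(wb)$ from $R(w)$, each in time
$O(m^2)$.
\end{itemize}
A level thus takes time $\Ot(k(m^2n+m^3))$, and there are $rn$ levels in all.
Computing the values $\Est_j$ and selecting their median costs no more.
Substituting $k$ and $r$ gives
$\Ot((m^2n^3+m^3n^2)\,\eps^{-2}\log(1/\delta))$. \qed

\paragraph{Remarks.}
The term $m^2n^3$ comes only from the length of the weights. If operations on
weights have unit cost, the bound is $\Ot(m^3n^2\eps^{-2}\log(1/\delta))$, which
matches~\cite{MdC25} up to logarithmic factors.

The term $m^3n^2$ comes only from computing the sets $R(wb)$. Stack the vectors
$R(w)$ of $S'_\ell$ as the rows of $k$ Boolean matrices of size $m\times m$,
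padding with zero rows. Multiplying each by the transition matrices of the two
letters gives all the sets $R(wb)$. So if a Boolean matrix product takes time
$O(m^c)$ with $c\ge2$, the FPRAS runs in time
\[
\Ot\big((m^2n^3+m^cn^2)\,\eps^{-2}\log(1/\delta)\big).
\]
Strassen's algorithm~\cite{Str69} already allows $c=2.81$.

The proof applies to any fixed alphabet. The list $S_\ell$ then has at most
$|\Sigma|km$ entries and total weight $|\Sigma|^\ell$.

\section{Conclusions and Future Work}\label{sec:conclusions}

An FPRAS for \#NFA follows from the chain of inequalities~\eqref{eq:key} and a
second moment computation. Because~\eqref{eq:key} holds for every weighted list,
the proof never has to examine how the samples depend on each other. We leave two
questions open. Can the time be made nearly linear in the number of transitions,
while remaining polynomial in $n$ and $1/\eps$? And is there an equally short
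proof of the FPRAS for context-free grammars~\cite{MdC24}, where different
derivations may split a word at different positions?

\end{document}
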